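\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\mathbb{P}^{1}_{\mathbb{C}}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\tS}{\mathrm{S}}

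\title[Cubic foliations with a flat Legendre transform]
{A short proof of the classification of cubic foliations of the complex
projective plane with a flat Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{foliation, web, flatness, Legendre transform, residue}

\begin{document}

\begin{abstract}
Bedrouni and Mar\'{\i}n proved that the foliations of degree three of $\pp$
whose dual web is flat form sixteen orbits under $\mathrm{Aut}(\pp)$. We give
a short proof which uses none of their intermediate results and can be checked
by hand.

We first obtain the eleven homogeneous foliations from a condition on the
critical points of a rational map of degree three. We then show that, in the
absence of a singularity of multiplicity three, the connection form of the
dual web has logarithmic poles, with residues $0$, $1/3$, $1/2$ or $2/3$
adding up to $1$. This leaves only the Fermat foliation. The four remaining
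foliations come from pencils and nets of binary cubics.
\end{abstract}

\maketitle

\section*{Introduction}

Three pairwise transverse foliations of an open subset of $\C^2$ form a
\emph{$3$-web}. By a theorem of \textsc{Blaschke} and \textsc{Dubourdieu}
\cite{BD28}, the only obstruction to straightening it locally into three
families of parallel lines is a $2$-form, its \emph{curvature}. The web is
\emph{flat} when this form vanishes.

Projective duality produces global examples. A foliation $\F$ of degree $3$ of
$\pp$ is tangent to a general line at three points. The dual curves of its
leaves therefore form a $3$-web $\Leg\F$ on the dual plane $\pd$, the
\emph{Legendre transform} of $\F$. We write $\FP(3)$ for the set of foliations
of degree $3$ such that $\Leg\F$ is flat. Its study was begun by
\textsc{Mar\'{\i}n} and \textsc{Pereira} \cite{MP13} and continued by
\textsc{Beltr\'an}, \textsc{Falla Luza} and \textsc{Mar\'{\i}n} \cite{BFM14}.
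It was completed in \textsc{Bedrouni}'s thesis \cite{Bed17} and in his papers
with \textsc{Mar\'{\i}n} \cite{BM18,BM21}. Our aim is to give a simpler proof
of their theorem.

\begin{thmalph}[\cite{Bed17,BM21}]\label{thm:A}
A foliation of degree three of $\pp$ has a flat Legendre transform if and only
if it is conjugate, under $\mathrm{Aut}(\pp)$, to one of the foliations
$\HH_1,\dots,\HH_{11},\F_1,\dots,\F_5$ defined by
\begin{enumerate}
\item $\omega_1=y^3\dd x-x^3\dd y$;
\item $\omega_2=x^3\dd x-y^3\dd y$;
\item $\omega_3=y^2(3x+y)\dd x-x^2(x+3y)\dd y$;
\item $\omega_4=y^2(3x+y)\dd x+x^2(x+3y)\dd y$;
\item $\omega_5=2y^3\dd x+x^2(3y-2x)\dd y$;
\item $\omega_6=(4x^3-6x^2y+4y^3)\dd x+x^2(3y-2x)\dd y$;
\item $\omega_7=y^3\dd x+x(3y^2-x^2)\dd y$;
\item $\omega_8=x(x^2-3y^2)\dd x-4y^3\dd y$;
\item $\omega_9=y^2\big((-3+\mathrm{i}\sqrt3)x+2y\big)\dd x
      +x^2\big((1+\mathrm{i}\sqrt3)x-2\mathrm{i}\sqrt3\,y\big)\dd y$;
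\item $\omega_{10}=(3x+\sqrt3y)y^2\dd x+(3y-\sqrt3x)x^2\dd y$;
\item $\omega_{11}=(3x^3+3\sqrt3x^2y+3xy^2+\sqrt3y^3)\dd x
      +(\sqrt3x^3+3x^2y+3\sqrt3xy^2+3y^3)\dd y$;
\item $\ob_1=y^3\dd x+x^3(x\dd y-y\dd x)$;
\item $\ob_2=x^3\dd x+y^3(x\dd y-y\dd x)$;
\item $\ob_3=(x^3-x)\dd y-(y^3-y)\dd x$;
\item $\ob_4=(x^3+y^3)\dd x+x^3(x\dd y-y\dd x)$;
\item $\ob_5=y^2(y\dd x+2x\dd y)+x^3(x\dd y-y\dd x)$.
\end{enumerate}
No two of these sixteen foliations are conjugate.
\end{thmalph}

The only earlier proof we know of is organized by the type of the
singularities. Foliations whose singularities are all non-degenerate are
treated by degeneration to homogeneous ones, with the help of the
\textsc{Baum--Bott} and \textsc{Camacho--Sad} indices. Singularities of
multiplicity $3$ are treated by computing the curvature on several families of
normal forms. The heaviest step excludes degenerate singularities of
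multiplicity at most $2$. There one expands the numerator of the curvature, a
polynomial of degree up to $23$ depending on many parameters, and solves the
resulting equations in some thirty cases \cite[Appendix~A]{Bed17}. The
published version quotes this appendix and asks for a non-computational
argument \cite[Problem~1]{BM21}. Later work, such as \cite{Bed23,Bed26,PF26},
deals with other classes of webs.

We replace the curvature by a primitive of it. The web $\Leg\F$ has a natural
connection form $\gamma$, which is closed exactly when the web is flat. Its
residue along a component of the discriminant $\Delta$ of $\Leg\F$ can then be
read off from a single one of the three foliations.

\begin{thmalph}\label{thm:B}
Let $\F\in\FP(3)$ have no singularity of algebraic multiplicity $3$. Along
each irreducible component $\Gamma$ of $\Delta$, the form $\gamma$ has at most
a logarithmic pole, with residue $e_\Gamma\in\{0,\frac13,\frac12,\frac23\}$,
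and
\[
\sum_\Gamma e_\Gamma\deg\Gamma=1 .
\]
\end{thmalph}

Thus the polar locus of $\gamma$ consists of three lines, of two lines or of a
conic. Three lines give the \textsc{Fermat} foliation $\F_3$, and the other
cases do not occur. The argument does not distinguish degenerate from
non-degenerate singularities. In particular we obtain the statement of
\cite[Problem~1]{BM21} without expanding the curvature.

\begin{coralph}\label{cor:C}
Every degenerate singularity of a foliation of $\FP(3)$ has algebraic
multiplicity $3$.
\end{coralph}

Several ingredients are not ours. Up to sign, $\gamma$ is the form introduced
by \textsc{H\'enaut} \cite{Hen00}, who also studied its residues for flat webs
\cite{Hen22}. The invariance property in Proposition~\ref{pro:residues} is due
to \textsc{Mar\'{\i}n} and \textsc{Pereira} \cite[Theorem~1]{MP13}. The use of
a rational map and its fixed points to study a homogeneous foliation comes
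from \cite{BM18}, as does the recognition of $\F_3$ by three radial
singularities. Proposition~\ref{pro:criterion} is a reformulation of
\cite[Corollaire~3.10]{BM18}, and we prove it by local expansions similar to
theirs. All of these are proved again below. What we believe to be new is
Theorem~\ref{thm:B} with its application, and the way the foliations with a
singularity of multiplicity $3$ are enumerated.

\medskip
\noindent\textbf{Organization of the paper.} ---
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:homog} treats
homogeneous foliations. In Section~\ref{sec:class} we prove
Theorem~\ref{thm:B}, then Theorem~\ref{thm:A} and Corollary~\ref{cor:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations of degree three}\label{ss:fol}

Throughout, $\F$ is a foliation of degree $3$ of $\pp$, given by a homogeneous
cubic vector field $Z$ on $\C^3$. In an affine chart, $Z$ induces a vector
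field $X=B\partial_x-A\partial_y$, and $\F$ is defined by
$\omega=A\dd x+B\dd y$. The polynomials $A$ and $B$ are coprime and
$\deg(xA+yB)\le4$. If the line at infinity is invariant, then
$\max(\deg A,\deg B)=3$.

The \emph{algebraic multiplicity} $\nu$ of a singular point is the order of
vanishing of $\omega$ there. We have $\nu\le3$, and we call the singularity
\emph{triple} if $\nu=3$. There is at most one triple singularity. Otherwise
the three quartic coefficients of the homogeneous $1$-form defining $\F$ would
vanish on the line joining two of them.

A non-invariant line carries a \emph{tangency divisor} of degree $3$, which
contains all the singular points of $\F$ on that line. On $y=px+q$ it is given
by the cubic in $x$
\[
f(x;p,q)=A(x,px+q)+pB(x,px+q),
\]
where a drop in degree means tangency at infinity. The inflection points of
the leaves are the zeros of
\[
I=A\,X(B)-B\,X(A).
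\]
Indeed $I=-B^2f_x$ when $y=px+q$ is the tangent to $\F$ at $(x,y)$. The
polynomial $I$ is not zero, since the leaves of a foliation of positive degree
are not all lines (see \cite{Per01}). Hence there are finitely many invariant
lines, and a general line has three distinct tangency points. The discriminant
of $f$ defines a curve $\Delta\subset\pd$.

\subsection{The Legendre transform and its connection form}\label{ss:leg}

Let a $3$-web be defined by $1$-forms with $\theta_1+\theta_2+\theta_3=0$.
There is a unique $1$-form $\gamma$ such that
\begin{equation}\label{eq:gamma}
\dd\theta_i+\gamma\wedge\theta_i=0\qquad(i=1,2,3).
\end{equation}
Dividing the $\theta_i$ by a function $h$ adds $\dd h/h$ to $\gamma$. The
curvature is $-\dd\gamma$, so the web is flat if and only if $\gamma$ is
closed.

The web $\Leg\F$ is defined by the forms $\dd q+x_i\dd p$, where $x_1,x_2,x_3$
are the roots of $f$. Following \cite{Hen00} we take
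\begin{equation}\label{eq:theta}
\theta_i=\frac{\dd q+x_i\,\dd p}{f_x(x_i;p,q)} .
\end{equation}
These forms add up to $0$ by Lagrange interpolation. The corresponding form
$\gamma$ is symmetric in the $x_i$, hence rational.

To see how it depends on the chart, represent a line by a covector $\ell$ and
a tangency point by a vector $m$, and choose a vector $n$ with
$n\times m=\ell$. By Euler's identity, the form
\[
\frac{\langle\dd\ell,m\rangle}{\langle\ell,DZ_m(n)\rangle}
\]
does not depend on the choice of $m$ and $n$. For $\ell=(p,-1,q)$,
$m=(x_i,px_i+q,1)$ and $n=(1,p,0)$ it equals $\theta_i$. So $\theta_i$ is
holomorphic and non-vanishing wherever the $i$-th tangency point is simple,
even if that point is at infinity. In particular $\gamma$ is holomorphic on
$\C^2\setminus\Delta$. Replacing $\ell$ by $h\ell$ divides the $\theta_i$ by
$h$. Consequently:
\begin{equation}\label{eq:chart}
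\parbox{0.85\textwidth}{near a point of the line at infinity $\{w=0\}$ of the
chart $(p,q)$, we have $\gamma=\gamma'-\dd w/w$ up to a holomorphic form,
where $\gamma'$ is the connection form in a chart containing that point.}
\end{equation}
For the same reason, the polar part of $\gamma$ along a curve is the same in
all the charts which meet that curve.

\subsection{Coordinates at a triple singularity}\label{ss:triple}

If the origin $O$ is a triple singularity, we write
\[
\omega=A_3\,\dd x+B_3\,\dd y+C_3\,(x\dd y-y\dd x)
\]
with cubic forms $A_3,B_3,C_3$. In this situation we describe the lines
missing $O$ by $qx+py=1$, and parametrize them by $z=y/x$. The tangency points
are the roots $z_i$ of
\begin{equation}\label{eq:net}
pf_1(z)+qf_2(z)+f_3(z),\qquad (f_1,f_2,f_3)=(-A_3,B_3,C_3)(1,z),
\end{equation}
and $\Leg\F$ is defined by the forms $\dd q+z_i\dd p$. The three binary cubics
$f_j$ have no common root in $\sph$.

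The automorphisms fixing $O$ act as the affine group of the $(p,q)$-plane.
Translations fix $z$ and add to $f_3$ an arbitrary linear combination of $f_1$
and $f_2$. Linear maps act on $z$ by arbitrary M\"obius transformations, and
homotheties rescale $f_3$ relative to $f_1$ and $f_2$.

\section{Homogeneous foliations with a flat dual web}\label{sec:homog}

The foliation is \emph{homogeneous} if it has the form \eqref{eq:net} with
$f_3=0$. It is then determined by the rational map $g=f_1/f_2$, which has
degree $3$. A conjugacy between two homogeneous foliations fixes $O$ and the
only invariant line missing $O$, so it is linear. Hence two homogeneous
foliations are conjugate if and only if their maps $g$ are conjugate.

\subsection{Companions of critical points}

A rational map $g$ of degree $3$ has four critical points counted with
multiplicity. Each of them is simple or double, and each fibre contains at
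most one of them.

\begin{defin}
The \emph{companion} $c^*\ne c$ of a critical point $c$ is defined as follows.
If $c$ is simple, $c^*$ is the other point of its fibre. If $c$ is double,
take a coordinate in which $c=\infty$. The other fibres are then the level
sets of a cubic polynomial, and $c^*$ is their common barycentre.
\end{defin}

If $g$ has a double critical point, then in a suitable coordinate $z$, and for
some M\"obius transformation $h$, one of the following holds:
\begin{align}
g&=h(z^3), & 0^*&=\infty, & \infty^*&=0;\label{eq:cube}\\
g&=h(z^3-3z), & (\pm1)^*&=\mp2, & \infty^*&=0.\label{eq:cheb}
\end{align}

\subsection{A flatness criterion}

\begin{pro}\label{pro:criterion}
A homogeneous foliation belongs to $\FP(3)$ if and only if $g(c)\in\{c,c^*\}$
for every critical point $c$ of $g$.
\end{pro}

The proof rests on a lemma which will be used again in \S\ref{ss:with}.
Consider a web given by forms $\dd s+\lambda_i(v)\dd v$. Multiply them by
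$n_i=\lambda_j-\lambda_k$, with $(i,j,k)$ cyclic, so that their sum is $0$.
For $\gamma=E(v)\dd s+\kappa(v)\dd v$, equation \eqref{eq:gamma} reads
$n_i'/n_i=E\lambda_i-\kappa$. Therefore the web is flat if and only if
\begin{equation}\label{eq:E}
E=\frac{(\log\chi)'}{\lambda_1-\lambda_2},\qquad\text{where}\quad
\chi=\frac{\lambda_3-\lambda_2}{\lambda_3-\lambda_1},
\end{equation}
is constant. The function $E$ is symmetric in the $\lambda_i$.

\begin{lem}\label{lem:E}
Let $g$ be a rational map of degree $3$, let $z_i(v)$ be the solutions of
$g(z)=v$, and let $v_0\in\C$. Take
\[
\text{either}\quad\lambda_i=\frac1{v-z_i}\ \text{ and }\ \pi=v_0,
\qquad\text{or}\quad\lambda_i=z_i\ \text{ and }\ \pi=\infty .
\]
The rational function $E$ has a pole at $v_0$ if and only if there is a
critical point $c$ with $g(c)=v_0$ and $\pi\notin\{c,c^*\}$.
\end{lem}

\begin{proof}
Put $t=v-v_0$, and let $u$ be the coordinate $1/(v_0-z)$ or $z$ respectively.
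Its pole is $\pi$, and $\lambda_i(v_0)=u(z_i(v_0))$. If $v_0$ is a regular
value, we may assume that $\lambda_1$ and $\lambda_2$ are finite at $v_0$.
Then $\chi$ and $\lambda_1-\lambda_2$ are units, so $E$ is holomorphic.

Now let $c$ be a critical point over $v_0$, of local degree $k$, with
$z_1,z_2\to c$. The $\lambda_i$ are meromorphic in $\sigma=t^{1/k}$.

Suppose that $c=\pi$. Then $k$ of the $\lambda_i$ have simple poles in
$\sigma$, with distinct residues. So $\chi$ is a unit and
$E=O(\sigma^{2-k})=o(1/t)$. Thus $E$ has no pole.

Suppose that $c\ne\pi$ and $k=2$. Then $\lambda_1-\lambda_2\sim a\sigma$ and
$\lambda_3-\lambda_1\sim bt^{-n}$, with $ab\neq0$ and $n\ge0$. Moreover $n>0$
if and only if $c^*=\pi$. As
$\chi=1+(\lambda_1-\lambda_2)/(\lambda_3-\lambda_1)$, we get
\begin{equation}\label{eq:Esimple}
E\sim\big(n+\tfrac12\big)\,t^{n-1}/b ,
\end{equation}
which has a pole exactly when $n=0$.

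Suppose that $c\ne\pi$ and $k=3$, and let $\zeta$ be a primitive cube root of
$1$. Modulo $\sigma^3$,
\[
\lambda_i\equiv u(z_i)\equiv u(c)+a_1\zeta^i\sigma+a_2\zeta^{2i}\sigma^2,
\qquad a_1\ne0 .
\]
Then $\log\chi=\mathrm{const}-(\zeta-\zeta^2)(a_2/a_1)\sigma+O(\sigma^2)$, so
$E=-a_2/(3a_1^2t)+o(1/t)$. In the coordinate $1/(u-u(c))$ we have $c=\infty$
and $\pi=0$, and the barycentre $c^*$ of the $z_i$ is $-a_2/a_1^2$. So $E$ has
a pole exactly when $c^*\ne\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:criterion}]
Put $v=-q/p$ and $s=\log p$. The tangency points are the solutions of
$g(z)=v$, and $\dd q+z_i\dd p$ is proportional to $\dd s+\dd v/(v-z_i)$.
Choose $z$ so that $\infty$ is neither a fixed point nor a critical value.
At $v=\infty$ the function $\chi$ is then a unit, and $\lambda_1-\lambda_2$
vanishes to order exactly $2$, so $E$ is finite there. Thus $E$ is constant if
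and only if it has no pole in $\C$, and Lemma~\ref{lem:E} applies.
\end{proof}

Suppose that the foliation is in $\FP(3)$, that $c$ is simple, and that
$g(c)=c^*$. Then $c^*$ is a fixed point, with multiplier $\mu\neq0$. If
$\mu\ne1$, then $n=1$ and $1/b=1-1/\mu$ in \eqref{eq:Esimple}. So the constant
$E$ satisfies
\begin{equation}\label{eq:mult}
E=\tfrac32\,(1-1/\mu).
\end{equation}

\subsection{Classification of the homogeneous foliations of
\texorpdfstring{$\FP(3)$}{FP(3)}}

\begin{thm}\label{thm:homog}
The foliations $\HH_1,\dots,\HH_{11}$ belong to $\FP(3)$, and every
homogeneous foliation of $\FP(3)$ is conjugate to exactly one of them.
\end{thm}

\begin{proof}
We first show that the maps satisfying Proposition~\ref{pro:criterion} form at
most $2+6+3$ conjugacy classes.

\emph{Two double critical points.} In \eqref{eq:cube}, $g$ permutes $0$ and
$\infty$. So it is conjugate to $z^3$ or to $z^{-3}$.

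\emph{One double critical point.} In \eqref{eq:cheb}, $h$ is determined by the
three choices
\[
g(1)\in\{1,-2\},\qquad g(-1)\in\{-1,2\},\qquad g(\infty)\in\{\infty,0\}.
\]
This gives eight maps, and six up to conjugation by $z\mapsto-z$.

\emph{Four simple critical points.} The four critical values are distinct and
fixed. So they are all the fixed points of $g$, and their multipliers $\mu_j$
differ from $1$. The indices $\iota_j=1/(1-\mu_j)$ add up to $1$, by the
residue theorem for $\dd z/(z-g(z))$ (\cite[Theorem~12.4]{Mil06}).

Let $n$ be the number of critical points which are not fixed. By
\eqref{eq:mult}, their images all have the same index $\iota\neq0$. The other
fixed points are critical and have index $1$. Hence $n\iota=n-3$, which forces
$n\in\{1,2,4\}$.

Put one of the non-critical fixed points at $\infty$, and let $w_1,w_2,w_3$ be
the other fixed points. Then $g$ has a finite double pole, so
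\[
\frac1{z-g(z)}=\sum_{j=1}^3\frac{\iota_j}{z-w_j}
\]
has a finite double zero. If $n=1$ or $n=4$, the three $\iota_j$ are equal.
The derivative of $\prod(z-w_j)$ then has a double root, and an affine change
of $z$ gives $\prod(z-w_j)=z^3-1$. If $n=2$, we may take $(w_j)=(1,-1,w)$ and
$(\iota_j)=(1,1,-\frac12)$. The numerator is then proportional to
$3z^2-4wz+1$, so $w=\pm\sqrt3/2$, and $z\mapsto-z$ exchanges the two signs.
Thus each value of $n$ gives at most one class.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|c|c|}\hline
$i$ & $g$ & double critical points & simple critical points\\\hline
1 & $z^3$ & $0,\infty$ fixed & \\
2 & $z^{-3}$ & $0\mapsto\infty$, $\infty\mapsto0$ & \\\hline
3 & $z^2(z+3)/(3z+1)$ & $-1$ fixed & $0,\infty$ fixed\\
4 & $-z^2(z+3)/(3z+1)$ & $-1\mapsto1$ & $0,\infty$ fixed\\
5 & $2z^3/(2-3z)$ & $0$ fixed & $\infty$ fixed, $1\mapsto-2$\\
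6 & $2+4z^3/(2-3z)$ & $0\mapsto2$ & $\infty$ fixed, $1\mapsto-2$\\
7 & $z^3/(1-3z^2)$ & $0$ fixed & $\pm1\mapsto\mp\frac12$\\
8 & $(1-3z^2)/(4z^3)$ & $0\mapsto\infty$ & $\pm1\mapsto\mp\frac12$\\\hline
9 & $\frac{z^2(2z-3+\mathrm{i}\sqrt3)}{2\mathrm{i}\sqrt3\,z-1-\mathrm{i}\sqrt3}$ & &
$0,1,\infty$ fixed, $\frac{1-\mathrm{i}\sqrt3}2\mapsto\frac{1+\mathrm{i}\sqrt3}2$\\
10 & $\frac{z^2(z+\sqrt3)}{1-\sqrt3\,z}$ & &
$0,\infty$ fixed, $\pm1\mapsto-\sqrt3\mp2$\\
11 & $-\sqrt3+\frac{2z^2(z+\sqrt3)}{\sqrt3z^3+3z^2+\sqrt3z+1}$ & &
$0\mapsto-\sqrt3$, $\infty\mapsto\frac{-1}{\sqrt3}$,
$\frac{-\sqrt3\pm\mathrm{i}}2\mapsto\mp\mathrm{i}$\\[1mm]\hline
\end{tabular}
\medskip
\caption{The rational maps of the foliations $\HH_i$.}\label{tab}
\end{table}

It remains to exhibit eleven classes. Table~\ref{tab} lists the maps of the
$\HH_i$. Every simple critical point $c$ is sent to a fixed point, which means
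that $g(c)\in\{c,c^*\}$. Every non-fixed double critical point $c$ is sent to
its companion. In row $2$ this is \eqref{eq:cube}. In rows $4$, $6$ and $8$,
take the barycentre of the fibre $\{0,0,-3\}$, $\{\infty,\infty,\frac23\}$ and
$\{\infty,\pm1/\sqrt3\}$ respectively, in the coordinate $1/(z-c)$. So every
$\HH_i$ is in $\FP(3)$. The rows are distinguished by the numbers of fixed and
non-fixed critical points of each multiplicity.
\end{proof}

\section{Complete classification of the foliations of
\texorpdfstring{$\FP(3)$}{FP(3)}}\label{sec:class}

\subsection{The residues of the connection form}\label{ss:res}

Let $\F\in\FP(3)$, and let $\Gamma$ be an irreducible component of $\Delta$.
A general line of $\Gamma$ has exactly one multiple tangency point $m$, of
multiplicity $k\in\{2,3\}$. If $m$ is a regular point of $\F$, it moves with
the line and sweeps out a component of $\{I=0\}$. If $m$ is singular, it does
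not move, and $\Gamma$ is the pencil of lines through $m$.

\begin{pro}\label{pro:residues}
Suppose that $m$ is not a triple singularity. Then $\gamma$ has at most a
logarithmic pole along $\Gamma$, with the following residue $e_\Gamma$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l|c|c|}\hline
\text{type of }\Gamma & \text{the point }m & k & e_\Gamma\\\hline
\tT_1 & \text{regular} & 2 & 1/2\\
\tT_2 & \text{regular} & 3 & 2/3\\
\tS_0 & \text{singular} & 2 & 0\\
\tS_1 & \text{singular, }\nu=1 & 3 & 1/3\\
\tS_2 & \text{singular, }\nu=2 & 3 & 1/2\\\hline
\end{array}
\]
In type $\tT_1$, the discriminant of $f$ vanishes to order one along $\Gamma$.
Moreover $\Gamma$ is then invariant by the foliation $\dd q+x_3\dd p=0$, where
$x_3$ is the simple root of $f$.
\end{pro}

Let $(t,w)$ be coordinates at a general point of $\Gamma=\{t=0\}$. The proof
uses the following lemma.

\begin{lem}\label{lem:res}
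Suppose that, on a covering $t=\sigma^n$, one of the forms $\theta_i$ becomes
$\sigma^{-j}\alpha$, where $\alpha$ is holomorphic and its restriction to the
curve $\sigma=0$ is not zero. Then $\gamma-\frac jn\frac{\dd t}t$ is
holomorphic at a general point of $\Gamma$.
\end{lem}

\begin{proof}
Near a general point of $\sigma=0$ we can write $\alpha=u\,\dd h$, where $u$
is a unit and $(\sigma,h)$ are coordinates. By \eqref{eq:gamma},
\[
\gamma-j\frac{\dd\sigma}\sigma+\frac{\dd u}u=\kappa\,\dd h
\]
for a function $\kappa$ which is holomorphic outside $\sigma=0$. The left side
is closed. So $\kappa$ depends only on $h$, and it is holomorphic. Finally, a
meromorphic form whose pull-back by $t=\sigma^n$ is holomorphic is itself
holomorphic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:residues}]
We use a general affine chart, and write $\approx$ for equality up to a unit.

\emph{Type $\tS_0$.} The form $\theta_3$ attached to the simple tangency point
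$m_3$ is holomorphic and non-vanishing. Its kernel is tangent to the pencil
through $m_3\ne m$, hence transverse to $\Gamma$. Lemma~\ref{lem:res} gives
$e_\Gamma=0$.

\emph{Types $\tT_1$ and $\tT_2$.} In the coordinates $(x,y,p)$, where
$y=px+q$, we have $f=A+pB$ and $B(m)\ne0$. So the surface $f=0$ is smooth at
the point considered, and $(x,y)$ are coordinates on it. By the Weierstrass
preparation theorem,
\[
f\approx\sigma^k+t\,c,\qquad\sigma=x-r(t,w),
\]
with $r$ and $c$ holomorphic. The function $c$ is a unit, because $\dd f\ne0$.
On the surface we therefore have $t\approx\sigma^k$ and
$f_x\approx\sigma^{k-1}$.

The curve $\sigma=0$ consists of inflection points. It is not a leaf of $\F$,
for it would then be an invariant line and its tangent would not move. So the
form $\dd q+x\,\dd p=\dd y-p\,\dd x$ does not restrict to zero on it.
Lemma~\ref{lem:res} gives $e_\Gamma=(k-1)/k$.

If $k=2$, the discriminant is $\approx t$. If moreover $\theta_3$ did not
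restrict to zero on $\Gamma$, the lemma would also give $e_\Gamma=0$. So
$\Gamma$ is invariant by $\theta_3=0$.

\emph{Types $\tS_1$ and $\tS_2$.} Put $m$ at the origin, so that
$\Gamma=\{q=0\}$. We have $xf(x;p,0)=(xA+yB)(x,px)$. Since $k=3$, the
polynomial $xA+yB$ is a non-zero quartic form. Hence
\begin{equation}\label{eq:dicritical}
\omega=h\,(x\dd y-y\dd x)+(\text{terms of degree}\ge3),
\end{equation}
where $h$ has degree at most $1$ and vanishes to order $\nu-1$ at the origin.

Blow up by $y=ux$, and work near a general point of $x=0$. There
$B\approx x^\nu$, and the tangent line to $\F$ is given by
\[
q=\frac{xA+yB}B\approx x^{4-\nu},\qquad p=u-\frac qx=u+O(x).
\]
So $(x,p)$ are coordinates on a covering of order $4-\nu$ branched along
$\Gamma$. The form $(\dd q+x\,\dd p)/x$ is holomorphic, and it restricts to
$\dd p$ on $x=0$. By \eqref{eq:dicritical},
$f_q=A_y+pB_y=-h+O(x^2)\approx x^{\nu-1}$. Differentiating
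$f(x;p,q(x,p))=0$ gives $f_x=-f_q\,q_x\approx x^2$. Lemma~\ref{lem:res}
applies with $j=1$ and $n=4-\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{pro:residues} applies to every component of $\Delta$. By
\eqref{eq:chart}, $\gamma$ has a logarithmic pole along the line at infinity
$L$ of the chart $(p,q)$, with residue $e_L-1$. Here $e_L=0$ if
$L\not\subset\Delta$. The residue theorem on a general line of $\pd$ gives
$\sum e_\Gamma\deg\Gamma=1$.
\end{proof}

In this situation, let $P_\Gamma(p,q)$ be a reduced equation of $\Gamma$. Then
\begin{equation}\label{eq:log}
\gamma=\sum_{\Gamma\ne L}e_\Gamma\frac{\dd P_\Gamma}{P_\Gamma},
\end{equation}
because the difference of the two sides is a holomorphic $1$-form on $\pd$.

\subsection{Foliations of \texorpdfstring{$\FP(3)$}{FP(3)} without a triple
singularity}

\begin{thm}\label{thm:fermat}
Up to conjugacy, $\F_3$ is the only foliation of $\FP(3)$ without a triple
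singularity.
\end{thm}

In the next two lemmas, $\F\in\FP(3)$ has no triple singularity. By
Theorem~\ref{thm:B}, the components with $e_\Gamma>0$ are either a smooth
conic of type $\tT_1$, or lines whose types are
\begin{equation}\label{eq:cases}
(\tS_1,\tS_1,\tS_1),\qquad(\tS_2,\tS_2),\qquad(\tS_1,\tT_2),\qquad
(\tS_2,\tT_1)\qquad\text{or}\qquad(\tT_1,\tT_1).
\end{equation}

\begin{lem}\label{lem:lines}
In the cases \eqref{eq:cases}, $\F$ is conjugate to $\F_3$.
\end{lem}

\begin{proof}
The first two components are the pencils through two points $o_1$ and $o_2$.
We claim that the line $o_1o_2$ is invariant.

If the pencil through $o$ has type $\tS_1$, $\tS_2$ or $\tT_1$, the tangency
divisor of its general line has the form $o+2m$. In type $\tT_1$ this is the
invariance statement of Proposition~\ref{pro:residues}. By continuity, the
same holds on every non-invariant line through $o$. As
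$o_1+2m_1=o_2+2m_2$ is impossible, the claim follows, except in the case
$(\tS_1,\tT_2)$. In that case put $o_1$ at the origin, and let the lines
through $o_2$ be the horizontal ones. Then $A(x,q)$ has a triple root for
general $q$, so $A=a(y)M^3$ for polynomials $a$ and $M$. By
\eqref{eq:dicritical}, $A$ vanishes to order exactly one at the origin. Hence
$a(0)=0$, which proves the claim.

We now send $o_1o_2$ to infinity, so that the lines through $o_1$ are
horizontal and those through $o_2$ are vertical. Then
$\max(\deg A,\deg B)=3$. The tangency divisor of $y=q$ is given by $A(x,q)$.
So, according to the type of the first pencil,
\[
A=a(y)\quad(\tS_1,\tS_2),\qquad A=a(y)M^2\quad(\tT_1),\qquad
A=a(y)M^3\quad(\tT_2),
\]
with $M=x+\alpha y+\alpha_0$. In the same way $B$ is $b(x)$, $b(x)N^2$ or
$b(x)N^3$, with $N=y+\beta x+\beta_0$. We shall use two observations.
\begin{enumerate}
\item[(i)] If the first pencil has type $\tS_\nu$, then $\deg_xB=4-\nu$, and
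symmetrically for the second pencil. Indeed, in the coordinates
$(u,w)=(y/x,1/x)$ centred at $o_1$, the foliation is given by
\[
w^3B(1/w,u/w)\,(w\dd u-u\dd w)-w^3a(u/w)\,\dd w .
\]
The first term has order $4-\deg_xB$, and the second has order $3$.
\item[(ii)] Every irreducible factor of $I$, other than $M$ and $N$ when these
occur, defines an invariant line. Otherwise the tangents to $\F$ along that
curve would sweep out a further component of type $\tT_1$ or $\tT_2$.
\end{enumerate}

\emph{Case $(\tS_1,\tS_1,\tS_1)$.} By (i), $\omega=a(y)\dd x+b(x)\dd y$ with
$\deg a=\deg b=3$. Let $o_3$ be the centre of the third pencil. If it were at
infinity, with slope $p\neq0$, then $a(px+q)+pb(x)$ would not depend on $x$.
But the coefficient of $x^2$ in this polynomial is a non-constant function of
$q$. So we may put $o_3$ at the origin. By \eqref{eq:dicritical},
$a=a_1y+a_3y^3$ and $b=-a_1x+b_3x^3$, with $a_1a_3b_3\ne0$. Rescaling $x$, $y$
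and $\omega$ gives $\ob_3$.

\emph{Case $(\tS_2,\tS_2)$.} By (i), $\deg A=\deg B=2$, a contradiction.

\emph{Cases $(\tS_1,\tT_2)$ and $(\tS_2,\tT_1)$.} Here $B=b(x)N^k$, with $k=3$
or $k=2$ respectively, and $\deg b\le3-k$. By (i) we have $\deg_xB=k$. So
$\beta\ne0$ and $b$ is constant, say $b=1$. Then
\[
I=aN^{k-1}\big(k\beta N^k+a'N-ka\big).
\]
The last factor is not divisible by $N$, and its leading coefficient in $x$ is
constant. By (ii) there is an invariant line $x=\lambda y+\lambda_0$ different
from $N=0$. On this line $\lambda a+N^k=0$. Hence $a=K(y)^k$ with
$\deg K\le1$, and $\omega=K^k\dd x+N^k\dd y$. If $k=2$, this contradicts
$\max(\deg A,\deg B)=3$. If $k=3$, there is a triple singularity at $K=N=0$;
when $K$ is constant, this means the point at infinity of $N=0$.

\emph{Case $(\tT_1,\tT_1)$.} Here $\omega=aM^2\dd x+bN^2\dd y$, where $a$ and
$b$ have degree at most $1$. By symmetry we may assume $a'\ne0$. We find
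$I=abMNJ$, where
\[
J=MN(a'M^2+b'N^2)+2bN^2(\beta M-N)+2aM^2(\alpha N-M).
\]
Note that $n=\deg J\le4$, and that
\begin{equation}\label{eq:J}
J=-2aM^3\ \text{ on }N=0,\qquad J=-2bN^3\ \text{ on }M=0 .
\end{equation}
As $A$ and $B$ are coprime, neither $M$ nor $N$ divides $J$. By (ii), each
component $D$ of $J=0$ is an invariant line.

The function $M/N$ is constant on $D$. If $D$ is oblique, this is because
$(M/N)^2$ is proportional on $D$ to $b/a$, which has degree at most $1$. If
$D$ is horizontal, then $a=0$ on $D$, and $J=0$ becomes
\[
a'M^3=-N\big(b'MN+2b(\beta M-N)\big).
\]
The left side has degree $3$ in $x$ and the bracket has degree at most $2$, so
$N$ is proportional to $M$ on $D$. The vertical case is symmetric.

It follows that $J$ is a product of $n$ linear combinations of $M$ and $N$.
By \eqref{eq:J}, $a$ is proportional to $M^{n-3}$ on $N=0$, and $b$ is
proportional to $N^{n-3}$ on $M=0$. If $\beta\ne0$, then $a$ is not constant
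on $N=0$, so $M$ is not constant there and $n=4$. If $\beta=0$, then again $M$
is not constant on $N=0$, and $n=4$ because the coefficient of $x^3y$ in $J$
is $-a'$. In both cases the lines $M=0$ and $N=0$ meet at a finite point,
where $a$ and $b$ vanish. This point is a triple singularity, a contradiction.
\end{proof}

\begin{lem}\label{lem:conic}
No component of type $\tT_1$ is a conic.
\end{lem}

\begin{proof}
Suppose that $\Gamma$ is such a conic, and let $Q\subset\pp$ be its dual.
Choose coordinates in which $Q$ is the parabola $y=x^2/2$. Any two points of
$Q$ can be placed at the origin and at infinity. The equation of $\Gamma$ is
$t=q+p^2/2=0$, and $\gamma=\dd t/(2t)$ by \eqref{eq:log}.

We have $\dd q+x\,\dd p=\dd t+(x-p)\dd p$. So, by
Proposition~\ref{pro:residues}, the simple root of $f$ along $\Gamma$ is
$x_3=p$. Hence $Q$ is invariant: $A+xB=(y-x^2/2)W$ for a polynomial $W$.
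Therefore
\[
f=(p-x)B+\big(t-\tfrac12(x-p)^2\big)W .
\]
Put $F(p)=-B(p,p^2/2)$ and $W_0(p)=W(p,p^2/2)$. Expanding at $x=p$ gives
\begin{equation}\label{eq:FGH}
f|_{t=0}=F\,(x-p)+G\,(x-p)^2+H\,(x-p)^3,\qquad G=F'-\tfrac12W_0 ,
\end{equation}
where $H$ is a polynomial in $p$ and $F\not\equiv0$. Near $\Gamma$ we have
$x_3-p=-tW_0/F+O(t^2)$, so
\[
\theta_3=\Big(\frac1F+O(t)\Big)\dd t-\Big(\frac{tW_0}{F^2}+O(t^2)\Big)\dd p .
\]
At $t=0$, equation \eqref{eq:gamma} for $\theta_3$ reads $F'=\frac32W_0$.
Also $G^2=4FH$, since $f|_{t=0}$ has a double root. We obtain
\begin{equation}\label{eq:ode}
G=\tfrac23F',\qquad F'^2=9FH .
\end{equation}
In particular $F$ has no simple root.

Nor does $F$ have a double root. Suppose it does, and normalize so that
$F=9p^2+O(p^3)$. Then $G=12p+O(p^2)$ and $H(0)=4$. So $f(x;0,0)=4x^3$, and the
origin is the only tangency point of the line $y=0$. Putting $x=0$ in
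\eqref{eq:FGH} gives
\[
A(0,-p^2/2)+pB(0,-p^2/2)=-p^3+O(p^4),
\]
whence $B_y(0,0)\ne0$. So $xA+yB$ contains the monomial $y^2$, and a general
line through the origin is only simply tangent there. Thus no component of
type $\tS_0$ passes through $(p,q)=(0,0)$. All the components other than
$\Gamma$ have type $\tS_0$, so the discriminant of $f$ is $\approx t$ near
this point. This is impossible, because the discriminant of a cubic vanishes
to order at least $2$ at a cubic with a triple root.

Now $X|_Q=-F(x)\partial_x$ is the affine expression of a section of
$TQ\otimes\mathcal{O}_{\pp}(2)|_Q$, a line bundle of degree $6$. We have just
seen that each of its zeros has order at least $3$. So there are at most two
zeros, and we may assume that $F=1$ or $F=p^3$. By \eqref{eq:FGH} and
\eqref{eq:ode}, $f|_{t=0}$ is then $x-p$ or $p(x-p)x^2$. Two tangents to $Q$
pass through each point outside $Q$, so $f|_{t=0}=A+pB$ determines $A$ and
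$B$. In the first case $\omega=x\dd x-\dd y$, which does not have degree $3$.
In the second case $x$ divides both $A$ and $B$. Both are absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fermat}]
By Lemmas~\ref{lem:lines} and \ref{lem:conic}, it only remains to check that
$\F_3$ has the required properties. The coefficients of its homogeneous
$1$-form are, up to sign, $yz(y^2-z^2)$, $zx(z^2-x^2)$ and $xy(x^2-y^2)$. They
have no common triple point.

On the surface $f=0$ we have $p=\frac{y^3-y}{x^3-x}$,
$q=\frac{y(x^2-y^2)}{x^2-1}$ and $f_x=3p(x^2-y^2)$. Hence
\[
(pq)^{1/3}\theta_i=\frac{\ob_3}{3U},\qquad
U^3=xy\big[(x^2-1)(y^2-1)(x^2-y^2)\big]^2 .
\]
The logarithmic derivatives of $xy$, $x^2-1$, $y^2-1$ and $x^2-y^2$ along $X$
are $x^2+y^2-2$, $2x^2$, $2y^2$ and $2(x^2+y^2-1)$. So
$X(U)/U=3x^2+3y^2-2=\operatorname{div}X$, which means that $\ob_3/U$ is
closed. Thus $\gamma=\frac13\dd\log(pq)$, and $\Leg\F_3$ is flat.
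\end{proof}

\subsection{Foliations of \texorpdfstring{$\FP(3)$}{FP(3)} with a triple
singularity}\label{ss:with}

We return to the notation of \S\ref{ss:triple}. If $f_1$ and $f_2$ are
independent and $f_3$ lies in their span, a translation of $(p,q)$ makes $\F$
homogeneous. Two cases remain.

\begin{pro}\label{pro:pencil}
Suppose that $f_1$ and $f_2$ are linearly dependent. Then $\F\in\FP(3)$ if and
only if $\F$ is conjugate to $\F_1$, $\F_2$ or $\F_4$. No two of these three
foliations are conjugate.
\end{pro}

\begin{proof}
A linear change of coordinates gives $f_2=0$. Then $\F$ is determined by the
map $g=-f_3/f_1$, of degree $3$, and the tangency points are the solutions of
$g(z)=p$. The automorphisms preserving this form act by arbitrary, independent
affine changes of $z$ and of $p$. The web is the second one of
Lemma~\ref{lem:E}, with $(s,v)=(q,p)$.

Suppose that it is flat. By that lemma, every critical point $c$ with
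$g(c)\ne\infty$ satisfies $\infty\in\{c,c^*\}$. So the simple critical points
lie over $\infty$ or over $g(\infty)$. There are at most two of them, hence
there is a double critical point $c$. In the case \eqref{eq:cheb}, the two
simple critical points occupy both of these fibres. Then $c$ lies in a third
fibre, so $c^*=\infty$. But in \eqref{eq:cheb} the fibre of $c^*$ contains no
critical point, a contradiction.

So there are two double critical points, each the companion of the other. One
of them has a finite image, hence one of them is $\infty$. After a translation
of $z$ we have $g=h(z^3)$. Up to an affine change of $p$, the M\"obius
transformation $h$ is determined by its pole. After rescaling $z$, this pole
is $0$, $\infty$ or $-1$. We get
\[
g=z^{-3},\qquad g=z^3,\qquad g=1/(1+z^3),
\]
which correspond to $\ob_1$, $\ob_2$ and $\ob_4$. These maps have respectively
one, no and three finite poles, so they are inequivalent. For each of them the
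ratios $z_i/z_j$ are constant. So $\chi$ is constant in \eqref{eq:E}, and the
web is flat.
\end{proof}

\begin{pro}\label{pro:net}
Suppose that $f_1$, $f_2$ and $f_3$ are linearly independent. Then
$\F\in\FP(3)$ if and only if $\F$ is conjugate to $\F_5$.
\end{pro}

\begin{proof}
The $f_j$ span a hyperplane $V$ in the space of cubics
$c_0+c_1z+c_2z^2+c_3z^3$. This space is a self-dual representation of
$\mathrm{SL}_2(\C)$. So, like non-zero cubics up to scalars, its hyperplanes
form three orbits. They are represented by $c_0=0$, $c_0+c_3=0$ and $c_2=0$.
The first is excluded because the $f_j$ have no common root. In the other two
cases $V$ contains the cubics
\[
(z-r)^2(z-\rho(r)),\qquad\text{with }\rho(r)=r^{-2}\text{ and }\rho(r)=-2r
\text{ respectively.}
\]
By \eqref{eq:net}, $\pd$ is identified with $\mathbb{P}(V)$. These cubics
sweep out a component $\Gamma$ of $\Delta$ which is not a line, and so has
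type $\tT_1$.

Suppose that $\F\in\FP(3)$. By Proposition~\ref{pro:residues},
$\dd q+\rho(r)\dd p=0$ along $\Gamma$. On the other hand $r$ is a double root
of \eqref{eq:net}. Differentiating $pf_1(r)+qf_2(r)+f_3(r)=0$ along $\Gamma$
therefore gives $f_1(r)\dd p+f_2(r)\dd q=0$. Hence
\[
f_1=\rho f_2 .
\]
If $V=\{c_0+c_3=0\}$, this reads $f_2=z^2f_1$. Then $f_1\in V$ has degree at
most $1$, so it is a multiple of $z$, and $f_2\notin V$. Thus $V=\{c_2=0\}$
and $f_1=-2zf_2$, which forces $f_2$ to be constant. After a translation and a
homothety, the cubic \eqref{eq:net} becomes
\[
z^3-2pz+q .
\]
This is the cubic of the pull-back of $\ob_5$ by $(x,y)\mapsto(-y,-x)$.

Conversely, the web of this cubic is flat (it is one of the normal forms of
\cite{Aga09}). Indeed, the forms $(z_j-z_k)(\dd q+z_i\dd p)$ add up to $0$. In
the coordinates $p$ and $z=z_i$, each of them equals, up to sign,
\[
(8p-3z^2)^{1/2}\big(3z\,\dd p+(2p-3z^2)\dd z\big)
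=\tfrac14\,\dd\big(z(8p-3z^2)^{3/2}\big),
\]
so it is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:fermat} covers the foliations without a triple singularity.
Theorem~\ref{thm:homog} and Propositions~\ref{pro:pencil} and \ref{pro:net}
cover the others. A triple singularity is unique, so the dimensions of the
spans of $(f_1,f_2)$ and of $(f_1,f_2,f_3)$ are conjugacy invariants. The four
families are therefore disjoint, and they contain $1+11+3+1$ classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We inspect the list. The foliation $\F_3$ has $13$ distinct singular points,
all non-degenerate. The singular points of $\HH_i$ other than $O$ correspond
to the fixed points of $g$. They are non-degenerate because each map in
Table~\ref{tab} has four distinct fixed points. The foliation $\F_2$ is
singular only at $O$. Finally $\F_1$, $\F_4$ and $\F_5$ have one other
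singular point, $[0:1:0]$, where the linear part is $z\dd x-x\dd z$ or
$z\dd x-3x\dd z$.
\end{proof}

\end{document}
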